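\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\AA{{\mathcal A}}
\def\FF{{\mathcal F}}
\def\SS{{\mathcal S}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbD{\mathbb{D}}
\def\bbH{\mathbb{H}}
\def\bbT{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[Contractions with a given numerical range]{The determination of a contraction with defect numbers one by its numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when a completely nonunitary contraction with both defect numbers equal to $1$ can be recovered from the closure $K$ of its numerical range. The contractions that share $K$ come from functions on a planar Riemann surface, and they form either one unitary equivalence class or a continuum of classes. If $K\cap\bbT$ has an isolated point, the only exceptions to uniqueness are explicit families built from elliptic functions. In particular, an inner function with an odd number of singularities is always determined. Tori of every dimension occur for boundary spectra of arbitrarily small Hausdorff dimension.
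\end{abstract}

\maketitle

\section{Numerical range and characteristic functions}

Let $\bbD$, $\bbT$ and $\bbH$ stand for the open unit disc, the unit circle and the upper half-plane. The numerical range of a Hilbert space operator $T$ is the convex set $W(T)=\{\langle Tx,x\rangle:\|x\|=1\}$.

The operators considered here are the completely nonunitary contractions whose two defect numbers equal $1$. By the theory of Sz.-Nagy and Foias \cite{SNF}, these are, up to unitary equivalence, the model operators $S_\theta$ with $\theta\in H^\infty$, $\|\theta\|_\infty\le1$ and $|\theta(0)|<1$. Two of them are unitarily equivalent exactly when the functions $\theta$ differ by a unimodular factor. For inner $\theta$, the operator $S_\theta$ is the compression of the shift to $H^2\ominus\theta H^2$.

It is convenient to work with $\Phi(z)=z\theta(z)$. This function ranges over the set $\SS$ of holomorphic self-maps of $\bbD$ which fix $0$ and are not rotations. Put $K(\Phi)=\overline{W(S_\theta)}$ and, for $K=K(\Phi)$,
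\[
\FF(K)=\{\Psi\in\SS:K(\Psi)=K\}/\bbT ,
\]
with the topology induced by locally uniform convergence. Thus $\FF(K)$ is the set of unitary equivalence classes of our operators with closed numerical range $K$. We say that $K$ \emph{determines} $\Phi$ if $\FF(K)$ is a single point.

A holomorphic self-map of $\bbD$ is \emph{regular} at $\zeta\in\bbT$ if it continues analytically across an arc around $\zeta$ and has modulus $1$ on that arc. The points where $\Phi$ is not regular are its \emph{singularities}. They form a closed set $E=E(\Phi)$, and
\[
E=\sigma(S_\theta)\cap\bbT=K\cap\bbT;
\]
see \cite[Proposition 1.1 and Section 4]{BT}.

Gau and Wu \cite{GW1,GW2} proved that $K$ determines $\Phi$ when $E$ is empty, that is, in finite dimensions. Chalendar, Gorkin and Partington \cite{CGP1,CGP2} took up the question for general inner functions, and obtained uniqueness when $E$ is one point. Bercovici and Timotin \cite[Examples 7.1 and 7.5]{BT} showed that uniqueness can fail; in their examples $E$ is an arc and $K=\conv E$. The case of two singularities was studied by K\'erchy \cite{Ke}. We know his paper only through the account in \cite{Ga}, and we claim no priority for examples with two singularities.

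We solve the uniqueness problem for all $\theta$, inner or not. The support lines of $K$ define a partial map $\tau$ of the circle, the Poncelet map of Section~\ref{se:poncelet}. Let $\AA(K)$ be the algebra of functions in $H^\infty$ that are invariant under $\tau$. We prove in Section~\ref{se:fibres} that $K$ determines $\Phi$ if and only if
\begin{equation}\label{eq:criterion}
\AA(K)=\{g\circ\Phi:g\in H^\infty\},
\end{equation}
and that otherwise $\FF(K)$ has the cardinality of the continuum. The proof identifies $\AA(K)$ with the bounded holomorphic functions on a planar Riemann surface $\bbD/\Gamma$, which is constructed in Section~\ref{se:surface}.

In Section~\ref{se:thin} the criterion is made explicit. The limit set of the Fuchsian group $\Gamma$ cannot have larger Hausdorff dimension than $E$, so $\Gamma$ is cyclic when $E$ has dimension zero. The same is true when $E$ has an isolated point, and this covers every nonempty countable $E$. In the latter case $\FF(K)$ is a point or a circle, and we list all the functions for which it is a circle. It follows that \emph{$K$ determines $\Phi$ whenever the number of singularities is odd}. For each set $E$ of positive even cardinality there is exactly a one-parameter family of exceptional sets $K$. Section~\ref{se:examples} identifies these as ellipses when $E$ has two points, and shows that dimension zero is the sharp threshold. We do not address the separate question of which convex sets have the form $K(\Phi)$.

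\section{The Poncelet map}\label{se:poncelet}

Near a regular point, a self-map of $\bbD$ is conformal and preserves the two sides of $\bbT$, and its argument increases strictly along $\bbT$.

\begin{lemma}\label{le:composition}
Assume that $f$ and $\omega$ are holomorphic self-maps of $\bbD$. Then $f\circ\omega$ is regular at $\zeta$ if and only if $\omega$ is regular at $\zeta$ and $f$ is regular at $\omega(\zeta)$.
\end{lemma}

\begin{proof}
If $f\circ\omega$ is regular at $\zeta$, then $|\omega(z)|\to1$ as $z$ approaches an arc around $\zeta$. By reflection $\omega$ is regular at $\zeta$, and $f=(f\circ\omega)\circ\omega^{-1}$ near $\omega(\zeta)$. The converse is clear.
\end{proof}

Fix $\Phi=z\theta\in\SS$ and $K=K(\Phi)$. For distinct $\alpha,\beta\in\bbT$, we write $(\alpha,\beta)$ and $[\alpha,\beta]$ for the open and closed counterclockwise arcs. The arc $(\alpha,\beta)$ is \emph{free} if $K$ misses the open half-plane that contains this arc and is bounded by the line $\alpha\beta$. We set $\tau(\alpha)=\beta$ if $(\alpha,\beta)$ is free, the chord $\alpha\beta$ meets $K$, and $\alpha,\beta\notin K$. This defines the \emph{Poncelet map} $\tau$ on a possibly empty set $\dom\tau$. It depends only on $K$.

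The operator theory we need is contained in \cite[Theorem 4.1]{BT}, which rests on \cite{Cl,BL}. The operator $S_\theta$ has unitary dilations $U_\eta$, $\eta\in\bbT$, acting on a space with one additional dimension. The points of $\sigma(U_\eta)\setminus E$ are precisely the solutions of $\Phi(\zeta)=\eta$ in $\bbT\setminus E$, and they are eigenvalues. The following lemma rephrases results of \cite[Sections 3 and 4]{BT}; see also \cite{Ke}.

\begin{lemma}\label{le:free}
\begin{enumerate}
\item An open arc is free if and only if $\Phi$ is regular and injective on it.
\item $\tau(\alpha)=\beta$ if and only if $\Phi$ is regular on $[\alpha,\beta]$ and its argument increases by exactly $2\pi$ along this arc.
\item For $\Psi\in\SS$, we have $K(\Psi)=K$ if and only if $\Phi$ and $\Psi$ are regular and injective on the same open arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi$ is regular and injective on an open arc, it omits some $\eta\in\bbT$ there. The arc then misses $\sigma(U_\eta)$, and it is free because $K\subset\conv\sigma(U_\eta)$.

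Next, suppose that $\Phi$ takes the same value $\eta$ at two regular points. The span of two corresponding eigenvectors of $U_\eta$ contains a unit vector from the space of $S_\theta$. Hence the chord joining the two points meets $W(S_\theta)$. A free arc misses $E$, and by this observation $\Phi$ is injective on it. This proves (1).

The observation also gives the ``if'' part of (2). Conversely, if $\Phi$ is regular on $[\alpha,\beta]$ and its argument increases by less than $2\pi$, then a larger open arc is free, so the chord $\alpha\beta$ misses $K$. Together with (1), this proves (2). Finally, (3) holds because a compact convex subset of $\overline\bbD$ is determined by its free arcs.
\end{proof}

By (2), the set $\dom\tau$ is open, and near each of its points $\tau$ extends to a conformal map which preserves the sides of $\bbT$ and satisfies $\Phi\circ\tau=\Phi$. A component of $\bbT\setminus E$ is called \emph{long} if it meets $\dom\tau$, and \emph{short} otherwise. The short components are those on which $\Phi$ is injective.

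\begin{lemma}\label{le:isolated}
Every neighborhood of an isolated point of $E$ contains an arc of the form $[\alpha,\tau(\alpha)]$.
\end{lemma}

\begin{proof}
By reflection, $\Phi$ is meromorphic in a punctured neighborhood of the point. The singularity is essential, since otherwise $\Phi$ would be regular there. By Picard's theorem, some unimodular value is taken infinitely often near the point. Such values are taken only on $\bbT$, and consecutive solutions on one side bound the required arcs.
\end{proof}

In particular, if $\dom\tau$ is empty, then $E$ is a nonempty perfect set, all components are short, and $K=\conv E$.

For $\Sigma\subset\dom\tau$, let $\AA_\Sigma$ be the algebra of all $h\in H^\infty$ such that, for each $\zeta\in\Sigma$, we have $h\circ\tau=h$ at the points of $\bbD$ near $\zeta$. We define $\AA(K)=\AA_{\dom\tau}$. Every $\Psi$ with $K(\Psi)=K$ belongs to $\AA(K)$.

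\section{A planar Riemann surface}\label{se:surface}

We begin with a known construction; compare Royden \cite{Ro} and Stephenson \cite{St}. A proof is included in the form we need.

\begin{lemma}\label{le:quotient}
Assume that $\AA$ is a family of holomorphic functions on $\bbD$ containing a nonconstant function $\Phi$. There exist a Riemann surface $X$ and a holomorphic surjection $p:\bbD\to X$ such that:
\begin{enumerate}
\item every $h\in\AA$ has the form $\widetilde h\circ p$, with $\widetilde h$ holomorphic on $X$;
\item if $\rho$ is a conformal map between open subsets of $\bbD$ and $h\circ\rho=h$ for all $h\in\AA$, then $p\circ\rho=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Around each $z\in\bbD$ choose a coordinate disc $V_z$ in which $\Phi=\Phi(z)+t^n$. Let $d$ be the order of the group of $n$th roots of unity $\varepsilon$ such that $h(\varepsilon t)=h(t)$ for all $h\in\AA$. All these functions descend to the disc $\Delta_z$ with coordinate $s=t^d$.

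A \emph{matching} is a conformal map between connected open subsets of two such discs which intertwines all the descended functions. A matching from $\Delta_z$ to itself preserves $s^{n/d}$, so it is a rotation. By the identity theorem and the definition of $d$, it is the identity. Glue the discs along all matchings, and call the result $X$. Each $\Delta_z$ embeds as an open subset, and the transition maps are holomorphic.

To see that $X$ is Hausdorff, suppose that $a_j\to a$ in one disc, $a_j'\to a'$ in another, and $a_j$ is matched with $a_j'$. We must match $a$ with $a'$, and we may assume that $a_j\ne a$ and $a_j'\ne a'$. Choose coordinates $u,v$ centered at $a,a'$ in which $\Phi-\Phi(a)=u^l=v^{l'}$. For large $j$, the matching at $a_j$ is a branch of $v=u^{l/l'}$. It continues as a matching along every path in a punctured disc around $a$. Since self-matchings are trivial, the continuation is single valued, and so is that of its inverse. It therefore extends to a matching which takes $a$ to $a'$.

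The maps $V_z\to\Delta_z\to X$ agree on overlaps wherever $\Phi'\ne0$, hence everywhere. They define $p$, and (1) is clear. In (2), the map $\rho$ induces a matching at every point where $\Phi'\ne0$.
\end{proof}

\begin{proposition}\label{pr:group}
Assume that $\Sigma\subset\dom\tau$. There exist a nonconstant holomorphic map $\omega:\bbD\to\bbD$ with $\omega(0)=0$, and a torsion-free Fuchsian group $\Gamma$ generated by elements $\gamma_\zeta$, $\zeta\in\Sigma$, such that:
\begin{enumerate}
\item $\omega\circ\tau=\gamma_\zeta\circ\omega$ near $\zeta$, for each $\zeta\in\Sigma$;
\item $\AA_\Sigma$ consists of the functions $g\circ\omega$, where $g\in H^\infty$ is $\Gamma$-automorphic. Moreover, $g$ and $g\circ\omega$ have the same range.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Sigma$ is empty, take $\omega(z)=z$ and $\Gamma$ trivial. Otherwise $\Phi$ is nonconstant, and we apply Lemma~\ref{le:quotient} to $\AA_\Sigma$. The surface $X$ carries a nonconstant bounded function, so it has a universal covering $q:\bbD\to X$ with $q(0)=p(0)$. Let $\omega$ be the lift of $p$ which fixes $0$.

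Near $\zeta\in\Sigma$ we have $p\circ\tau=p$, so (1) holds for some deck transformation $\gamma_\zeta$. Let $\Gamma$ be the subgroup generated by these elements. Each $h\in\AA_\Sigma$ equals $g\circ\omega$, where $g=\widetilde h\circ q$ is $\Gamma$-automorphic and has the same range as $h$. The reverse inclusion follows from (1).
\end{proof}

Only the properties listed in the proposition will be used. Denote by $\Lambda$ the limit set of $\Gamma$, and put
\[
R=\bbD/\Gamma,\qquad \partial R=(\bbT\setminus\Lambda)/\Gamma,\qquad \overline R=R\cup\partial R .
\]
Each component of the border $\partial R$ is a circle or an open arc. We regard automorphic functions as functions on $R$, and we write $\Phi=f\circ\omega$.

Let $E_0$ be the closed set of those $\zeta\in\bbT$ at which $\omega$ either is not regular or takes a value in $\Lambda$. Composing $\omega$ with the quotient map gives a local homeomorphism $\pi:\bbT\setminus E_0\to\partial R$. An automorphic self-map $g$ of $\bbD$ is regular at no point of $\Lambda$, because it is constant on the orbit of $0$. Lemma~\ref{le:composition} therefore gives
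\begin{equation}\label{eq:singular}
E(g\circ\omega)=E_0\cup\{\zeta\in\bbT\setminus E_0: g\text{ is not regular at }\pi(\zeta)\}.
\end{equation}
In particular, $E_0\subset E$.

\begin{lemma}\label{le:marked}
For $\zeta\in\Sigma$, the map $\pi$ takes $[\zeta,\tau(\zeta)]$ exactly once around a compact component $C_\zeta$ of $\partial R$. If $\Psi=g\circ\omega\in\SS$ has Poncelet map equal to $\tau$ near $\zeta$, then $g$ is regular and injective on $C_\zeta$. This applies in particular to $f$.
\end{lemma}

\begin{proof}
The path $\pi([\zeta,\tau(\zeta)])$ is monotone, and it is closed by Proposition~\ref{pr:group}(1). So it runs $j\ge1$ times around a compact component. By \eqref{eq:singular}, $g$ is regular on that component, where it has some degree $d\ge1$. Lemma~\ref{le:free}(2) gives $jd=1$.
\end{proof}

The components $C_\zeta$ are called the \emph{marked circles}. We denote their number by $k$, so that $0\le k\le\infty$.

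\begin{proposition}\label{pr:planar}
\begin{enumerate}
\item The surface $R$ is planar.
\item If $k<\infty$, then $\overline R$ is conformally equivalent to a closed plane domain bounded by finitely many analytic Jordan curves, with finitely many interior points removed.
\item If a compact component of $\partial R$ is unmarked, then all the other components are marked.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $\gamma_\zeta$ represents the free homotopy class of $C_\zeta$ in $\overline R$. Hence the marked circles generate $H_1(\overline R,\bbZ)$. They lie in the border, so the intersection form vanishes, and (1) follows.

The group $\Gamma$ is free, being the fundamental group of an open surface. If $k<\infty$, its abelianization is finitely generated, and so is $\Gamma$. Then $\overline R$ is a compact bordered surface with finitely many punctures \cite[Chapter 10]{Be2}, which gives (2).

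For (3), suppose that a path crosses $R$ from an unmarked compact component $C$ to another unmarked component. Its intersection number with every marked circle is zero, hence so is its intersection number with every cycle. But its intersection number with $C$ is $\pm1$.
\end{proof}

\section{Contractions with a given numerical range}\label{se:fibres}

In this section $\Sigma=\dom\tau$. We use the following theorem of Bieberbach and Grunsky; see \cite[Theorem 2.2]{BK}.

\begin{theorem}\label{th:BG}
Assume that $\Omega$ is a plane domain bounded by $n$ disjoint analytic Jordan curves, that $o\in\Omega$, and that one point $x_j$ is chosen on each curve. There is a unique proper holomorphic map $g:\Omega\to\bbD$ of degree $n$ with $g(o)=0$ and $g(x_j)=1$ for all $j$. It is injective on each boundary curve.
\end{theorem}

A holomorphic self-map $g$ of $\bbD$ with $g(0)=0$ corresponds to a probability measure $\mu_g$ on $\bbT$ through the formula
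\begin{equation}\label{eq:herglotz}
G(z):=\frac{1+g(z)}{1-g(z)}=\int_\bbT\frac{\xi+z}{\xi-z}\,d\mu_g(\xi).
\end{equation}
The map $g$ is regular at $\xi$ if and only if $\xi$ is not an accumulation point of $\supp\mu_g$. At a regular point, $g(\xi)=1$ if and only if $\xi\in\supp\mu_g$. On arcs disjoint from $\supp\mu_g$, the function $\Im G$ is strictly decreasing.

We first extend the existence part of Theorem~\ref{th:BG} to $R$.

\begin{lemma}\label{le:existence}
Assume that $A\subset\partial R$ consists of one point from each marked circle and at most one further point $y$, lying on an unmarked component. Assume also that $A$ meets every compact component of $\partial R$. Then there is an automorphic self-map $g$ of $\bbD$ which fixes $0$, is regular on $\partial R$, and takes the value $1$ on $\partial R$ precisely at the points of $A$.
\end{lemma}

\begin{proof}
Let $\widetilde A\subset\bbT\setminus\Lambda$ be the preimage of $A$. The set $S=\Lambda\cup\widetilde A$ is closed and $\Gamma$-invariant, and it has no accumulation points outside $\Lambda$. If $y$ is present, fix a lift $\widetilde y$ of it.

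Write $\Gamma$ as an increasing union of subgroups $\Gamma_n$, each generated by finitely many of the $\gamma_\zeta$. The proof of Proposition~\ref{pr:planar} shows that $R_n=\bbD/\Gamma_n$ is a finitely punctured domain bounded by finitely many analytic curves.

Each of these curves contains the image of a point of $S$. Indeed, it is the image of a component $J$ of the complement in $\bbT$ of the limit set of $\Gamma_n$. If $J$ misses $\Lambda$, then $J$ is a component of $\bbT\setminus\Lambda$ with compact image in $\partial R$, and so it meets $\widetilde A$.

Choose such a point on each curve, using the image of $\widetilde y$ on the curve which contains it. Fill in the punctures and apply Theorem~\ref{th:BG}. We obtain a $\Gamma_n$-automorphic map $g_n$ with $g_n(0)=0$ and $\supp\mu_{g_n}\subset S$. Along a subsequence the measures converge weak*, and the limit is $\mu_g$ for a $\Gamma$-automorphic $g$. Since $\supp\mu_g\subset S$, the map $g$ is regular on $\partial R$ and differs from $1$ on $\partial R\setminus A$. On a compact component, $g$ must take the value $1$, so it does so at the point of $A$.

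It remains to prove that $g(y)=1$ when $y$ lies on a noncompact component. The component of $\bbT\setminus\Lambda$ containing $\widetilde y$ then has trivial stabilizer in $\Gamma$. Choose in it an arc $[\alpha,\beta]$ with $\widetilde y$ in its interior. This arc embeds in a border curve of $R_n$, so $g_n$ is injective on it. The function $\Im G_n$ decreases to $-\infty$ on $[\alpha,\widetilde y)$ and decreases from $+\infty$ on $(\widetilde y,\beta]$. Injectivity forces $\Im G_n(\alpha)<\Im G_n(\beta)$. Since $\alpha,\beta\notin S$, we may pass to the limit and obtain $\Im G(\alpha)\le\Im G(\beta)$. This would be impossible if $\widetilde y\notin\supp\mu_g$, because $\Im G$ would then decrease strictly on $[\alpha,\beta]$.
\end{proof}

Some singularities of $\Phi$ may come from $f$ rather than from $\omega$. To keep track of them, let $Q$ be the closure of $\pi(E\setminus E_0)$ in $\partial R$. By \eqref{eq:singular}, $f$ is regular at no point of $Q$. Thus $Q$ misses $\pi(\bbT\setminus E)$ and all marked circles.

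\begin{lemma}\label{le:membership}
\begin{enumerate}
\item Every isolated point of $E$ belongs to $E_0$, and $Q$ has no isolated points.
\item Assume that $g$ is an automorphic self-map of $\bbD$ fixing $0$, whose set of nonregular points in $\partial R$ is $Q$. Assume that $g$ is injective on each marked circle, and on $\pi(I)$ for each short component $I$. Then $g\circ\omega\in\SS$ and $K(g\circ\omega)=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{le:isolated} and~\ref{le:marked}, $\pi$ cannot be defined and injective in a neighborhood of an isolated point of $E$. Such a point is therefore in $E_0$. So $E\setminus E_0$ has no isolated points, and neither does $Q$, because $\pi$ is a local homeomorphism.

For (2), put $\Psi=g\circ\omega$. Formula \eqref{eq:singular} gives $E(\Psi)=E$. On a short component $\Phi$ is injective, hence so are $\pi$ and $\Psi$. If $I$ is a long component, then $\pi(I)$ is a marked circle, on which both $f$ and $g$ are injective. So $\Phi$ and $\Psi$ are injective on the same subarcs of $I$. It follows that $\Psi$ is not a rotation, and Lemma~\ref{le:free}(3) applies.
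\end{proof}

\begin{theorem}\label{th:fibres}
Assume that $\Phi\in\SS$ and $K=K(\Phi)$.
\begin{enumerate}
\item If $k<\infty$ and every component of $\partial R$ is marked, then $\FF(K)$ is homeomorphic to the torus $\bbT^{k-1}$, which is a point when $k=1$.
\item In all other cases, $\FF(K)$ has the cardinality of the continuum.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $k\ge1$ and $Q$ is empty. By Lemmas~\ref{le:marked} and~\ref{le:membership}, the functions $\Psi$ with $K(\Psi)=K$ are precisely the functions $g\circ\omega$, where $g(0)=0$ and $g$ is regular and injective on each of the circles $C_1,\dots,C_k$. After the punctures are filled in, these $g$ are the proper maps of degree $k$ vanishing at the base point.

Fix $x_1\in C_1$, and remove the unimodular factor by requiring $g(x_1)=1$. Theorem~\ref{th:BG} gives a bijection $x\mapsto g_x\circ\omega$ from $C_2\times\dots\times C_k$ onto $\FF(K)$. If $x^{(n)}\to x$, every weak* limit of the measures of $g_{x^{(n)}}$ is supported on $\Lambda$ and the lifts of $x_1,\dots,x_k$. It corresponds to an automorphic map which is regular on $\partial R$ and equals $1$ exactly at these $k$ points, that is, to $g_x$. The bijection is thus continuous, and by compactness it is a homeomorphism.

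(2) It suffices to find a continuum of distinct elements. Suppose first that $Q$ is empty. Then $k\ge1$, since for $k=0$ the set $\dom\tau$ is empty and $Q=E\ne\emptyset$. We claim that $\partial R$ has at least two compact components. This is clear if $k=\infty$. If $k<\infty$, there is an unmarked component, and it is compact by Proposition~\ref{pr:planar}(2).

Let $A$ contain exactly one point from each compact component. By Proposition~\ref{pr:planar}(3), Lemma~\ref{le:existence} applies. The resulting $g$ takes the value $1$ once on each compact component and nowhere on the others. It is therefore injective on every component, and $K(g\circ\omega)=K$ by Lemma~\ref{le:membership}. If we keep one point of $A$ fixed and vary another, we obtain a continuum of pairwise nonproportional functions.

Suppose now that $Q$ is not empty. Choose a point $x_C$ on each marked circle $C$, and distinct points $y_1,y_2,\dots$ which are dense in $Q$. By Proposition~\ref{pr:planar}(3), each set $A_j=\{x_C\}_C\cup\{y_j\}$ meets all compact components. Let $g_j$ be given by Lemma~\ref{le:existence} for $A_j$. For positive numbers $c_j$ with sum $1$, define $g$ by
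\[
\mu_g=\sum_jc_j\mu_{g_j}.
\]
By \eqref{eq:herglotz}, $g$ is automorphic. The part of $\supp\mu_g$ outside $\Lambda$ is the preimage of $\{x_C\}_C\cup Q$. Since $Q$ has no isolated points, it is exactly the set of nonregular points of $g$ in $\partial R$.

The map $g$ takes the value $1$ just once on each marked circle, so it is injective there. If $I$ is short, then $\pi(I)$ either lies in a marked circle or is a connected set on which $g\ne1$. In both cases $g$ is injective on $\pi(I)$. Thus $K(g\circ\omega)=K$ by Lemma~\ref{le:membership}.

Finally, $c_j$ can be read off from the mass of $\mu_g$ at a lift of $y_j$. So different sequences give different maps $g$. They are not proportional, since all of them have radial limit $1$ at a lift of $y_1$.
\end{proof}

\begin{theorem}\label{th:criterion}
Assume that $\Phi\in\SS$ and $K=K(\Phi)$. Then $K$ determines $\Phi$ if and only if \eqref{eq:criterion} holds. If it does not hold, there is a continuum of pairwise unitarily inequivalent operators $S_\psi$ with $\overline{W(S_\psi)}=K$.
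\end{theorem}

\begin{proof}
If $\FF(K)$ is a point, we are in case (1) of Theorem~\ref{th:fibres} with $k=1$. After the punctures are filled in, $f$ is a conformal map of $R$ onto $\bbD$. Every bounded holomorphic function on $R$ is then a bounded holomorphic function of $f$, which gives \eqref{eq:criterion}.

Conversely, assume \eqref{eq:criterion}. Suppose that $\dom\tau$ is empty. Then $\AA(K)=H^\infty$, so $g\mapsto g\circ\Phi$ is an algebra automorphism of $H^\infty$. It preserves spectra, hence norms. So $z=g\circ\Phi$ with $\|g\|_\infty=1$, and the Schwarz lemma makes $\Phi$ a rotation, which is excluded.

We can therefore choose $\zeta\in\dom\tau$. If $K(\Psi)=K$, then $\Psi=g\circ\Phi$ with $g\in H^\infty$. Both $\Phi$ and $\Psi$ map $[\zeta,\tau(\zeta)]$ once around $\bbT$. It follows that $g$ is analytic and unimodular on all of $\bbT$, and has degree $1$. Since $g(0)=0$, it is a rotation.

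The last assertion follows from Theorem~\ref{th:fibres}.
\end{proof}

\section{Thin spectra}\label{se:thin}

When $\Gamma$ is cyclic, the criterion reduces to Schr\"oder's equation
\begin{equation}\label{eq:schroder}
b\circ\tau=\lambda^{\pm1}b,\qquad b:\bbD\to\bbH\text{ holomorphic},\quad\lambda>1 .
\end{equation}
We say that \eqref{eq:schroder} is \emph{solvable on} $\Sigma$ if there are $b$ and $\lambda$ for which it holds near every point of $\Sigma$. The sign may depend on the point.

\begin{lemma}\label{le:cyclic}
Assume that $\Sigma\ne\emptyset$ and that the corresponding group $\Gamma$ is trivial or cyclic. Then \eqref{eq:schroder} is solvable on $\Sigma$ if and only if $\Gamma$ is generated by a hyperbolic element. In that case $R$ is an annulus. Otherwise $R$ is a disc or a punctured disc, and its border is one marked circle.
\end{lemma}

\begin{proof}
The description of $R$ is standard. In the hyperbolic case, choose a conformal map $M:\bbD\to\bbH$ which conjugates $\Gamma$ to the group generated by $w\mapsto\lambda w$. By Lemma~\ref{le:marked}, each $\gamma_\zeta$ generates $\Gamma$. So $b=M\circ\omega$ solves \eqref{eq:schroder}.

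In the other cases $f$ extends to a conformal map onto $\bbD$, so $\AA_\Sigma=H^\infty\circ\Phi$. Suppose that $b$ solves \eqref{eq:schroder}, and put $u=2\pi i\log b/\log\lambda$. Then $\Re u$ is bounded and $u\circ\tau=u\pm2\pi i$. Hence $e^{\pm u}=h_\pm\circ\Phi$ with $h_\pm\in H^\infty$. We have $h_+h_-=1$, so $h_+$ has a logarithm on $\bbD$. But then $u$ is a function of $\Phi$, and $u\circ\tau=u$, a contradiction.
\end{proof}

The first consequence needs no assumption on $E$. The germ of $\tau$ at a point records only the support lines of $K$ in an arbitrarily small range of directions.

\begin{theorem}\label{th:local}
Assume that $\zeta\in\dom\tau$. The following are equivalent:
\begin{enumerate}
\item every $\Psi\in\SS$ whose Poncelet map agrees with $\tau$ near $\zeta$ is a constant multiple of $\Phi$;
\item equation \eqref{eq:schroder} is not solvable on $\{\zeta\}$.
\end{enumerate}
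\end{theorem}

\begin{proof}
Take $\Sigma=\{\zeta\}$, so that $\Gamma$ is generated by $\gamma_\zeta$. If (2) holds, $R$ is a disc or a punctured disc. By Lemma~\ref{le:marked}, any $\Psi$ as in (1) equals $g\circ\omega$, where $g$, like $f$, extends to a conformal map onto $\bbD$. Thus $\Psi$ is a multiple of $\Phi$.

If (2) fails, $R$ is an annulus. Theorem~\ref{th:BG} then provides a continuum of nonproportional maps $g$ that are regular and injective on $C_\zeta$. By Lemma~\ref{le:free}(2), the Poncelet map of each $g\circ\omega$ agrees with $\tau$ near $\zeta$.
\end{proof}

From now on $\Sigma=\dom\tau$ again. The first part of the next proposition is a distortion estimate of the kind proved for inner functions by Fern\'andez and Pestana \cite{FP}. We write $\dim$ for Hausdorff dimension.

\begin{proposition}\label{pr:dimension}
We have $\dim\Lambda\le\dim E$. If $\dim E=0$, or if $E$ has an isolated point, then $\Gamma$ is trivial or cyclic.
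\end{proposition}

\begin{proof}
Let $0<s<\dim\Lambda$. By Frostman's lemma, $\Lambda$ carries a probability measure $\nu$ with $\nu(J)\le C|J|^s$ for all arcs $J$. Its Poisson integral satisfies $P[\nu](w)\le C'(1-|w|)^{s-1}$. Write $P[\nu]\circ\omega=P[\mu]$, where $\mu$ is a probability measure. Since $|\omega(z)|\le|z|$, the same bound holds for $P[\mu]$, and therefore $\mu(J)\le C''|J|^s$. The function $P[\mu]$ tends to $0$ at every point of $\bbT\setminus E_0$, so $\mu$ is supported on $E_0\subset E$. Hence $\dim E\ge s$.

A torsion-free Fuchsian group which is neither trivial nor cyclic is nonelementary. Its limit set is perfect and has positive dimension \cite{Be1,Be2}. This settles the case $\dim E=0$.

Suppose that $\zeta$ is isolated in $E$ and that $\Gamma$ is nonelementary. By reflection, $\omega$ is meromorphic in a punctured neighborhood of $\zeta$, where it omits $\Lambda$. Picard's theorem shows that $\omega$ is regular at $\zeta$. By Lemma~\ref{le:membership}(1) we have $\zeta\in E_0$, so $\omega(\zeta)\in\Lambda$. As $\Lambda$ is perfect, $\omega$ takes values in $\Lambda$ at other points near $\zeta$, a contradiction.
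\end{proof}

\begin{theorem}\label{th:thin}
Assume that $E$ has an isolated point, or that $\dim E=0$ and $K\ne\conv E$. Then $K$ determines $\Phi$ if and only if \eqref{eq:schroder} is not solvable on $\dom\tau$.
\end{theorem}

\begin{proof}
In both cases $\dom\tau$ is nonempty, and $\Gamma$ is trivial or cyclic. By Theorem~\ref{th:fibres}, $\FF(K)$ is a point when $R$ is a disc or a punctured disc, and it is not a point when $R$ is an annulus. Now apply Lemma~\ref{le:cyclic}.
\end{proof}

When $E$ has an isolated point, the exceptions can be written down. For $\lambda>1$ and $t>0$, put
\[
G_{\lambda,t}(w)=\sum_{n\in\bbZ}\left(\frac{\lambda^n}{\lambda^n-w}-\frac{\lambda^nt}{\lambda^nt+w}\right).
\]
This function maps $\bbH$ into $\bbH$ and is invariant under $w\mapsto\lambda w$; it is an elliptic function of $\log w$. It is real on $\bbR\setminus\{0\}$, apart from simple poles at the points $\lambda^n$ and $-\lambda^nt$. Thus it is injective on each border circle of the annulus $\bbH/\lambda^{\bbZ}$. For a nonconstant holomorphic $b:\bbD\to\bbH$, define
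\begin{equation}\label{eq:exceptional}
\Phi_{b,\lambda,t}=\frac{G_{\lambda,t}\circ b-a}{G_{\lambda,t}\circ b-\overline a},\qquad a=G_{\lambda,t}(b(0)).
\end{equation}
Since $G_{\lambda,\lambda t}=G_{\lambda,t}-1$, this depends only on the class of $t$ in the circle $(0,\infty)/\lambda^\bbZ$. Comparison of poles shows that different classes give nonproportional functions.

\begin{lemma}\label{le:jump}
Assume that $b:\bbD\to\bbH$ continues analytically, with real nonzero boundary values, across an arc on each side of $\zeta\in\bbT$. Then either $b$ is analytic and nonzero at $\zeta$, or $b$ has a simple zero or a simple pole there.
\end{lemma}

\begin{proof}
The bounded harmonic function $\arg b$ has constant boundary value $0$ or $\pi$ on each side of $\zeta$. If the two values agree, $\log b$ extends analytically to $\zeta$ by reflection. If they differ, let $M:\bbD\to\bbH$ be conformal with $M(\zeta)=0$. The same argument then applies to $\log b-\log M$ or to $\log b-\log(-1/M)$.
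\end{proof}

\begin{theorem}\label{th:isolated}
Assume that $E$ has an isolated point; for instance, $E$ may be any nonempty countable closed set. Then $K$ determines $\Phi$, unless $\Phi$ is a constant multiple of one of the functions $\Phi_{b,\lambda,t}$. In that case $\FF(K)$ is a circle, and it consists of the classes of $\Phi_{b,\lambda,s}$ with $s\in(0,\infty)/\lambda^\bbZ$.
\end{theorem}

\begin{proof}
Suppose that $K$ does not determine $\Phi$. Then $R=\bbH/\lambda^\bbZ$ is an annulus, and we take $b=M\circ\omega$ as in Lemma~\ref{le:cyclic}. An isolated point $\zeta$ of $E$ lies in $E_0$, so Lemma~\ref{le:jump} shows that it is a simple zero or pole of $b$. Therefore $\pi$ wraps the two sides of $\zeta$ infinitely many times around the two different circles of $\partial R$. The adjacent components of $\bbT\setminus E$ are then long, and both circles are marked.

By Theorem~\ref{th:fibres}(1), $\FF(K)$ is a circle, and $f$ is injective on both marked circles. Multiply $\Phi$ by a constant so that $f$ equals $1$ at the point $w=1$. Then $f$ also equals $1$ at some point $w=-t$. The uniqueness in Theorem~\ref{th:BG} gives $\Phi=\Phi_{b,\lambda,t}$.

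Conversely, suppose that $\Phi=\Phi_{b,\lambda,t}$ for some $b,\lambda,t$. By Lemma~\ref{le:composition}, for any $s$ the function $\Phi_{b,\lambda,s}$ is regular exactly at the points near which $b$ is analytic with real nonzero boundary values. The functions $G_{\lambda,s}$ are all injective on the same intervals of $\bbR\setminus\{0\}$. By Lemma~\ref{le:free}(3), $K(\Phi_{b,\lambda,s})=K$ for all $s$. So $K$ does not determine $\Phi$, and $\FF(K)$ is a circle by the first part of the proof. The classes of $\Phi_{b,\lambda,s}$ form a circle embedded in it, and hence they exhaust it.
\end{proof}

\begin{corollary}\label{co:finite}
\begin{enumerate}
\item If $\theta$ has a radial limit at some isolated point of $E$, then $K$ determines $\Phi$.
\item If $E$ is finite and has odd cardinality, then $K$ determines $\Phi$.
\item Assume that $E\subset\bbT$ is finite and has positive even cardinality. The sets $K=K(\Phi)$ with $K\cap\bbT=E$ that do not determine $\Phi$ form a one-parameter family of distinct sets $K_{E,\lambda}$, $\lambda>1$. The Poncelet map of $K_{E,\lambda}$ is given by \eqref{eq:schroder}, where $b$ is a rational function whose zeros and poles are simple and lie alternately at the points of $E$.
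\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Phi=\Phi_{b,\lambda,t}$, and let $\zeta$ be isolated in $E$. By Lemma~\ref{le:jump}, $\zeta$ is a simple zero or pole of $b$. As $r\to1$, the point $b(r\zeta)$ tends to $0$ or $\infty$ and its argument tends to $\pi/2$. The cluster set of $G_{\lambda,t}(b(r\zeta))$ is therefore the image under $G_{\lambda,t}$ of the positive imaginary axis, which is not a point. This proves (1).

The boundary values of $b$ change sign at each isolated point of $E$, which proves (2).

If $E$ has even cardinality, then $\arg b$ is the bounded harmonic function whose boundary values are alternately $0$ and $\pi$ on the components of $\bbT\setminus E$. So $b$ is a rational function of the stated form. It is unique up to a positive factor and the change $b\mapsto-1/b$, neither of which affects \eqref{eq:schroder}. Conversely, for this $b$ and any $\lambda>1$, the function $\Phi_{b,\lambda,t}$ has singular set $E$ and its Poncelet map is given by \eqref{eq:schroder}. Different values of $\lambda$ give different Poncelet maps.
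\end{proof}

Part (2) contains the theorem of \cite{CGP2} on one singularity. Part (1) applies, for example, whenever the singular factor of $\theta$ has a point mass at an isolated point of $E$, whatever the rest of $\theta$ may be.

\section{Examples}\label{se:examples}

\begin{example}\label{ex:ellipse}
Let $E$ consist of two points, so that the function $b$ in Corollary~\ref{co:finite}(3) is a M\"obius map. There are affine functions $X_0,X_1,X_2$ on the plane such that $(X_0:X_1:X_2)=(1:x:x^2)$ at the point of $\bbT$ where $b=x$. The disc is given by $X_1^2\le X_0X_2$, and the chord joining the points $x$ and $\lambda x$ has equation
\[
X_2-(1+\lambda)xX_1+\lambda x^2X_0=0.
\]
These chords envelop the conic $X_1^2=\kappa X_0X_2$, where $\kappa=4\lambda/(1+\lambda)^2$. As $\kappa$ ranges over $(0,1)$, we obtain all the ellipses in $\overline\bbD$ that touch $\bbT$ exactly on $E$. Thus \emph{a function with two singularities is determined by $K$ if and only if $K$ is not an elliptical disc}.

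For a concrete case, fix $c>0$ and let $\theta_s$ be the Blaschke product with zeros
\[
\tanh(nc)\quad(n\in\bbZ,\ n\ne0),\qquad \tanh(nc+s)\quad(n\in\bbZ).
\]
The map $b(z)=i(1+z)/(1-z)$ sends the zeros of $z\theta_s$ to the two sequences $i\lambda^n$ and $ie^{2s}\lambda^n$, where $\lambda=e^{2c}$. A zero at $iy$ contributes $2y/(x^2+y^2)$ to the derivative of the argument along $\bbR$. So each sequence contributes $\int_0^\infty2(1+x^2)^{-1}dx=\pi$ between any two points $x$ and $\lambda x$. Hence $\tau$ satisfies \eqref{eq:schroder}, and for every $s\in\bbR/c\bbZ$,
\[
\overline{W(S_{\theta_s})}=\{x+iy:x^2+y^2\cosh^2c\le1\}.
\]
By Theorem~\ref{th:isolated}, no other operator of our class has this closed numerical range.
\end{example}

\begin{example}\label{ex:schottky}
For every $k\ge3$ and $\varepsilon>0$, there is an inner function with $\dim E<\varepsilon$ for which $\FF(K)$ is homeomorphic to $\bbT^{k-1}$.

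To construct it, take $k$ circles of small radius $r$, orthogonal to $\bbT$ and placed symmetrically. Let $\Gamma$ consist of the even words in the reflections in these circles. Then $\bbD/\Gamma$ is a planar domain with $k$ border circles. Each reflection contracts the discs bounded by the other circles by a factor at most $Cr^2$. Therefore
\[
\dim\Lambda\le\frac{\log(k-1)}{\log(1/(Cr^2))},
\]
which is less than $\min(\varepsilon,1)$ for small $r$.

Let $\Phi$ be the automorphic function given by a map from Theorem~\ref{th:BG}. It is inner, and $E=\Lambda$. On each component of $\bbT\setminus\Lambda$, the Poncelet map is a generator of the stabilizer of that component. These elements generate $\Gamma$, because the domain is planar. So $\omega(z)=z$ and $\Gamma$ have the properties in Proposition~\ref{pr:group}, all $k$ circles are marked, and Theorem~\ref{th:fibres}(1) applies.

Here $\Gamma$ is nonelementary, so the condition $\dim E=0$ in Proposition~\ref{pr:dimension} cannot be replaced by any positive bound. The same holds for Theorem~\ref{th:thin}. Indeed, a solution of \eqref{eq:schroder} on $\dom\tau$ would satisfy $b\circ\gamma=\lambda^{\pm1}b$ for the boundary elements $\gamma$. Up to conjugation and inversion there are $k$ of these, and suitable representatives have product $1$. The exponents $\pm1$ would have to add up to zero, which is impossible for odd $k$.
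\end{example}

\begin{example}
The hypothesis $K\ne\conv E$ in Theorem~\ref{th:thin} is needed as well. Let $E$ be any nonempty perfect subset of $\bbT$, possibly of dimension zero, and choose $\Phi$ with $\supp\mu_\Phi=E$ in \eqref{eq:herglotz}. Then $E(\Phi)=E$, and $\Phi\ne1$ on $\bbT\setminus E$. All components are short, so $K=\conv E$ for every such measure.
\end{example}

In Examples~\ref{ex:ellipse} and~\ref{ex:schottky}, and for all the sets $K_{E,\lambda}$, the numerical ranges themselves coincide, and not only their closures. Indeed, $\Phi$ is injective on no arc of $\bbT\setminus E$ with an endpoint in $E$. By Lemma~\ref{le:free}, no segment of $\partial K$ reaches $\bbT$, and \cite[Theorem 5.1]{BT} excludes all other segments. So every point of $\partial K\cap\bbD$ is exposed, and it belongs to $W(S_\theta)$ by \cite[Theorem 3.1]{BT}. Hence $W(S_\theta)=K\cap\bbD$ throughout $\FF(K)$.

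\end{document}
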